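# The Price of Perfect Privacy in High Dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study how accurately a random vector $Y$ can be estimated from a release $Z$ that is exactly independent of a correlated secret $X$, when the privacy filter observes only $Y$. Let $\mathsf D_k$ be the smallest achievable mean squared error, in the worst case over secrets with $k+1$ values. Let $\mathsf S_k$ be the largest variance of a 1-Lipschitz image of $Y$ in $\mathbb R^k$. For every source in every dimension, we prove that $\mathsf D_1=\mathsf S_1$ and
$$\mathsf S_k\le \mathsf D_k\le \min\{4k\,\mathsf S_1,\ C\,\mathsf S_k\log(k+1)\},$$
and we show that the logarithm cannot be removed. Consequently, the total error for i.i.d. data stays bounded as the length grows if and only if the source satisfies a Poincaré inequality. For Gaussian data, $\mathsf D_k$ is the sum of the $k$ largest covariance eigenvalues. The same formula holds up to a universal factor for all log-concave data. These results extend to nonzero leakage measured by maximal correlation. For $n$ independent fair bits and $k\le n$, the worst-case Hamming distortion under perfect privacy is $\Theta(\sqrt{nk})$.

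## I. Introduction

A data holder observes $Y$ and publishes a randomized version $Z$. The recipient should be able to estimate $Y$ from $Z$, but should learn little about a secret $X$ that is correlated with $Y$. The holder does not observe $X$. Thus $X - Y - Z$ is a Markov chain, and the only design variable is the *privacy filter* $P_{Z|Y}$. Typically $Y$ is a long record, such as an image, and $X$ is an attribute with few values, such as a diagnosis.

Asoodeh, Diaz, Alajaji and Linder [1] formulated this problem in terms of guessing probability for discrete data and minimum mean squared error (mmse) for continuous data. In the continuous case they treated scalar $Y$ and Gaussian perturbations, for which perfect privacy leaves no utility, and they left general filters open. We allow all filters and all dimensions. The cost of perfect privacy then turns out to be governed by how strongly $Y$ concentrates, and it often does not grow with the dimension at all.

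**Definition 1.** Let $Y\in\mathbb R^n$ satisfy $\mathbb E|Y|^2<\infty$, and let $\rho_m$ denote maximal correlation. For $\varepsilon\ge0$, define
$$\mathsf M(P_{XY},\varepsilon):=\inf\{\mathsf{mmse}(Y|Z):\ X-Y-Z,\ \rho_m^2(X,Z)\le\varepsilon\}.$$
For $k\geq 1$, the *price of perfect privacy* is
$$\mathsf D_k(Y):=\sup_{P_{X|Y}:\ |\mathcal X|\le k+1}\mathsf M(P_{XY},0).$$

The constraint $\rho_m^2(X,Z)\le\varepsilon$ is the strong estimation privacy of [1, Theorem 6]. At $\varepsilon=0$ it says that $X$ and $Z$ are independent. The value of $\mathsf D_k$ is unchanged if we require only that $Z$ does not increase the probability of guessing $X$. Indeed, the supremum can be restricted to uniform $X$ (Lemma 1), for which the two requirements coincide [1, Proposition 1].

We compare $\mathsf D_k$ with a quantity that involves neither secrets nor filters.

**Definition 2.** The *$k$-dimensional spread* of $Y$ is
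$$\mathsf S_k(Y):=\sup\{\mathsf{var}(u(Y)):\ u:\mathbb R^n\to\mathbb R^k\text{ is 1-Lipschitz}\}.$$

The number $\mathsf S_1$ is the spread constant of Alon, Boppana and Spencer [2]. Clearly $\mathsf S_1\le\mathsf S_k\le k\mathsf S_1$.

### A. Main Contributions

Theorem 1 determines $\mathsf D_k$ for every source: exactly when $k=1$, and within a factor $O(\log(k+1))$ in general. It also constructs a perfectly private release that has the same law as $Y$ and squared distortion at most $4k\mathsf S_1$. Theorem 2 shows that the logarithm is necessary.

We then identify $\mathsf D_k$ within a factor of four for long i.i.d. vectors (Corollary 1), exactly for Gaussian vectors (Theorem 3), and within a universal factor for log-concave vectors (Corollary 2). Theorem 4 treats nonzero leakage and secrets with infinitely many values.

Theorem 5 concerns finite metric spaces. It gives a Hamming distortion of $O(\sqrt{nk})$ for the i.i.d. and hidden Markov vectors considered in [1].

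### B. Related Work

For finite alphabets, the existence of a nontrivial perfectly private release is a rank condition [3], [4]. Rassouli and Gündüz [5] showed that an optimal release solves a linear program, and that $I(Y;Z)\ge H(Y)-\log\operatorname{rank}P_{X|Y}$ is achievable. The size of this program is exponential in the dimension, and the entropy bound does not say how far $Z$ is from $Y$. Wang et al. [6] bounded estimation-theoretic tradeoffs using principal inertia components. To our knowledge, no dimension-free distortion bound was known for general sources and unobserved secrets.

The same constraint appears in fair regression. When the protected attribute is observed, the solution is a Wasserstein barycenter [7]. Divol and Gaucher [8] solved the unobserved case for a scalar prediction and a binary attribute, by applying optimal transport to a Jordan decomposition.

Several of our tools are borrowed.

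- The case $k=1$ uses a two-point form of Klartag's needle decomposition [9]. Klartag conjectured an extension to several constraints, which Ciosmak disproved [10]. We therefore impose the constraints one at a time.
- The accumulated error is controlled by a version of Gao's quantum union bound [11], [12].
- The Gaussian case uses the bisection method of [13], [14].
- The example in Theorem 2 adapts a construction of Andoni, Naor and Neiman [15].
- The lower bound in Corollary 1 rests on a central limit argument, as in [16].
- The proof of Theorem 5 uses a homothety argument familiar from universal portfolios [17].

### C. Notation

We write $|\cdot|$ for the Euclidean norm, $\mathsf{var}(U)=\mathbb E|U-\mathbb EU|^2$, and $\mathsf{mmse}(U|Z)=\mathbb E|U-\mathbb E[U|Z]|^2$. These errors are summed over coordinates and are not normalized. The law of $Y$ is $\mu$, and $\mu_A$ is $\mu$ conditioned on $A$. For functions, $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ refer to $L^2$ of the measure under discussion, and operators act coordinatewise. The letters $c,C$ denote positive universal constants. We say that $Z$ *hides* $f$ if $\mathbb E[f(Y)|Z]=\mathbb Ef(Y)$ almost surely.

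### D. Organization

Section II treats squared error, and Section III treats discrete vectors. Section IV concludes. The proofs are in the appendices.

## II. Euclidean Case

### A. General Sources

The following theorem is our main result. It applies to discrete and continuous $Y$ alike.

**Theorem 1.** *Let $Y\in\mathbb R^n$ have finite second moment, and let $k\ge1$.*

1. *$\mathsf D_k(Y)\ge\mathsf S_k(Y)$, with equality when $k=1$.*
2. *For every secret $X$ with at most $k+1$ values, there is a filter such that $Z$ is independent of $X$, $Z$ has the same law as $Y$, and $\mathbb E|Y-Z|^2\le4k\,\mathsf S_1(Y)$. In particular, $\mathsf D_k(Y)\le4k\,\mathsf S_1(Y)$.*
3. *$\mathsf D_k(Y)\le C\,\mathsf S_k(Y)\log(k+1)$.*

The proof is in Appendix A. The filter in part 2 is a cascade of $k$ stages. Each stage solves an optimal transport problem and resamples the data within a transported pair of points, which enforces one linear constraint. The triangle inequality would give a total error of order $k^2$. The union bound reduces it to order $k$.

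Part 3 first hides all $k$ constraints approximately, using flows of vector measures. It then uses part 2 to show that the remaining error can be cancelled exactly at small cost. The resulting loss is unavoidable, as we prove in Appendix B.

**Theorem 2.** *For every sufficiently large even $k$, there is a finitely supported $Y$ with $\mathsf D_k(Y)\ge c\,\mathsf S_k(Y)\log k>0$.*

### B. I.I.D. Case

The Poincaré constant $C_P(Y)\in[0,\infty]$ is the supremum of $\mathsf{var}(g(Y))$ over real functions $g$ with $\mathbb E|\nabla g(Y)|^2\le1$. Here $g$ ranges over bounded $C^2$ functions with bounded first and second derivatives.

**Corollary 1.** *Let $Y^N$ consist of $N$ independent copies of $Y$. Then*
$$k\,C_P(Y)\le\lim_{N\to\infty}\mathsf D_k(Y^N)\le4k\,C_P(Y).$$
*For $k=1$, the limit equals $C_P(Y)$.*

The proof is in Appendix C. Thus the Poincaré constant is exactly the worst-case cost of hiding one bit in an arbitrarily long sample. The bit may depend on the whole sample in any way.

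### C. Gaussian and Log-Concave Data

Let $\lambda_1\ge\lambda_2\ge\cdots$ be the eigenvalues of the covariance of $Y$, padded with zeros. Put $\Lambda_k=\lambda_1+\dots+\lambda_k$.

**Theorem 3.** *If $Y$ is Gaussian, then $\mathsf D_k(Y)=\Lambda_k$. Finite deterministic quantizers with convex cells suffice to approach this bound.*

**Example 1.** Let $Y\sim\mathcal N(0,I_n)$, and let $X$ be binary with $P_{X|Y}(1|y)=e^{-|y|^2/n}$. Consider a filter $Z=AY+N_{\mathsf G}$ with independent Gaussian noise. The posterior of $Y$ is $\mathcal N(\hat Y,\Sigma')$, so
$$P_{X|Z}(1|Z)\propto\exp\big(-\hat Y^{\mathsf T}(nI+2\Sigma')^{-1}\hat Y\big).$$
This is constant only if $\hat Y=0$ almost surely. Hence every perfectly private linear Gaussian filter has error $n$, whereas $\mathsf M(P_{XY},0)\le1$.

Observing the secret makes an exponential difference. For $Y\sim\mathcal N(0,I_n)$, a filter that sees $X$ can transport each $P_{Y|X=x}$ to $\mu$. By Talagrand's inequality [18], its error is at most $2I(X;Y)\le2\ln(k+1)$. Without access to $X$, the worst-case error is $\min\{k,n\}$.

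For log-concave data we use the recently proved Kannan–Lovász–Simonovits conjecture [19], [20]. It states that $C_P(Y)\le C_{\rm KLS}\lambda_1$ for every log-concave $Y$, where $C_{\rm KLS}$ is universal. No other result of this paper depends on it, apart from the remark on log-concave data after Theorem 4.

**Corollary 2.** *If $Y$ is log-concave, then $\Lambda_k\le\mathsf D_k(Y)\le(1+4C_{\rm KLS})\Lambda_k$.*

Theorem 3 and Corollary 2 are proved in Appendix D.

### D. Nonzero Leakage

Now let $X$ be arbitrary. Assume that $\phi\mapsto\mathbb E[\phi(X)|Y]$ is a compact operator on centered square-integrable functions. Let $\rho_1\ge\rho_2\ge\cdots$ be its nonzero singular values, so that $\sum_j\rho_j^2=\chi^2(X;Y)$. Set $\mathsf D_0=0$.

**Theorem 4.** *For every $\varepsilon>0$,*
$$\mathsf M(P_{XY},\varepsilon)\le\sum_j(\mathsf D_j-\mathsf D_{j-1})\Big(1-\frac{\varepsilon}{\rho_j^2}\Big)_+\le4\mathsf S_1\sum_j\Big(1-\frac{\varepsilon}{\rho_j^2}\Big)_+\le\frac{\mathsf S_1\,\chi^2(X;Y)}{\varepsilon}.$$
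*Conversely, let $u:\mathbb R^n\to\mathbb R^k$ be bounded and 1-Lipschitz, and suppose that the coordinates of $u(Y)$ are uncorrelated with variances $s_j>0$. For all sufficiently small $\rho_1\ge\dots\ge\rho_k>0$, there is a secret with $k+1$ values and these singular values such that, for every $\varepsilon\geq 0$,*
$$\mathsf M(P_{XY},\varepsilon)\ge\sum_js_j\Big(1-\frac{\varepsilon}{\rho_j^2}\Big)_+.$$

The proof is in Appendix E. For Gaussian $Y$, the upper bound becomes
$$\mathsf M(P_{XY},\varepsilon)\le\sum_j\lambda_j\Big(1-\frac{\varepsilon}{\rho_j^2}\Big)_+.\tag{1}$$
When $n=1$, this agrees with the upper bound in [1, Theorem 7]. Taking $u$ to be the truncated principal components shows that (1) is the best bound in terms of the ratios $\rho_j^2/\varepsilon$. By Corollary 2, (1) holds for log-concave $Y$ up to a universal factor.

## III. Discrete Vector Case

Let $Y$ take values in a finite metric space $(\mathcal Y,d)$. Call $Y$ *$\sigma$-subgaussian* if
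$$\ln\mathbb E e^{\beta(g(Y)-\mathbb Eg(Y))}\le\beta^2\sigma^2/2$$
for all real $\beta$ and all 1-Lipschitz $g$.

**Theorem 5.** *Let $Y$ be $\sigma$-subgaussian. For every secret $X$ with at most $k+1$ values, there is a filter with output alphabet $\mathcal Y$ such that $Z$ is independent of $X$ and*
$$\mathbb E\,d(Y,Z)\le\tfrac94\,\sigma\sqrt k.$$

This resembles Marton's transportation inequality [21], with the number of constraints in the place of relative entropy.

**Corollary 3.** *Let $d$ be the Hamming distance on $\{0,1\}^n$. For every secret with at most $k+1$ values, perfect privacy is achievable with expected distortion at most*

1. *$\frac98\sqrt{nk}$, if the bits of $Y$ are independent;*
2. *$\frac9{16r}\sqrt{nk}$, if $Y$ is a binary symmetric Markov chain with transition probability $r\in(0,\frac12]$, observed through a memoryless binary symmetric channel.*

*If $Y$ is uniform and $k\le n$, some secret with $k+1$ values forces a distortion of at least $\frac18\sqrt{nk}$.*

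Both results are proved in Appendix F. In particular, any secret with $o(n)$ values can be hidden perfectly by altering a vanishing fraction of the bits.

## IV. Conclusion

The worst-case cost of hiding an unobserved secret is determined by the concentration of the data. It equals the spread constant for binary secrets, and it is within an optimal logarithmic factor of the $k$-dimensional spread in general.

Our upper bounds hold for every secret, while the lower bounds concern the hardest ones. A particular secret may be cheaper to hide. We also make no claim that the filters can be computed in time polynomial in $n$. Finally, we do not know whether the factor four in Corollary 1 can be replaced by one for all $k$, as it can for $k=1$ and for Gaussian data.

## Appendix A: Proof of Theorem 1

We begin with three lemmas that yield parts 1 and 2.

**Lemma 1.** *We have*
$$\mathsf D_k(Y)=\sup_f\ \inf\{\mathsf{mmse}(Y|Z):Z\text{ hides }f\},$$
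*where $f:\mathbb R^n\to\mathbb R^k$ ranges over either bounded or integrable functions. Moreover, if $\tilde Y$ is a function of $Y$ with $\mathbb E|Y-\tilde Y|^2\le\delta^2$, then replacing $Y$ by $\tilde Y$ changes each of $\mathsf D_k^{1/2}$ and $\mathsf S_k^{1/2}$ by at most $\delta$.*

*Proof.* A secret with values in $\{0,\dots,k\}$ is independent of $Z$ exactly when $Z$ hides $(P_{X|Y}(j|\cdot))_{j=1}^k$. Conversely, let $f$ be bounded and centered. Let $\phi_1,\dots,\phi_k$ be an orthonormal basis of the centered functions on $\{0,\dots,k\}$ under the uniform law. For small $t_j>0$,
$$P_{X|Y}(x|y)=\frac1{k+1}\Big(1+\sum_jt_j\phi_j(x)f_j(y)\Big)\tag{2}$$
defines a uniform secret, which is independent of $Z$ exactly when $Z$ hides $f$. This proves the formula for bounded $f$.

For any $Z$, the square roots of $\mathsf{mmse}(Y|Z)$ and $\mathsf{mmse}(\tilde Y|Z)$ differ by at most $\delta$. A filter on $\tilde Y$ that hides $\mathbb E[f(Y)|\tilde Y]$ also hides $f$. A filter on $Y$ that hides a function of $\tilde Y$ induces a filter on $\tilde Y$ that hides the same function. These facts give the assertion for $\mathsf D_k$. The assertion for $\mathsf S_k$ is the triangle inequality.

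Finally, if $f$ is integrable and $\tilde Y$ is finitely valued, then $\mathbb E[f(Y)|\tilde Y]$ is bounded. Letting $\delta\to0$ gives the formula for integrable $f$. ∎

Call a Markov kernel $K$ *admissible* if it preserves $\mu$ and acts on $L^2(\mu)$ as a self-adjoint operator with $0\preceq K\preceq I$. Write $\iota(y)=y$, and define the cost of $K$ by $e(K)=\langle\iota,(I-K)\iota\rangle$.

**Lemma 2.** *Let $f\in L^2(\mu)$ be real and centered. There is a filter output $W$ that hides $f$ and satisfies $\mathsf{mmse}(Y|W)\le\mathsf S_1$. There is also an admissible $K$ with $Kf=0$ and $e(K)\le\mathsf S_1$.*

*Proof.* The measures $f_+\mu$ and $f_-\mu$ have equal mass and finite first moments. By Kantorovich–Rubinstein duality [22, Chapter 5], they have a coupling $\pi$ for which some 1-Lipschitz $u:\mathbb R^n\to\mathbb R$ satisfies $u(a)-u(b)=|a-b|$ for $\pi$-almost every $(a,b)$.

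Define the law of $(W,Y)$ as the sum of two measures. The first has $W=(a,b)$ and equals
$$\pi(da,db)\Big[\frac{\delta_a(dy)}{f(a)}+\frac{\delta_b(dy)}{|f(b)|}\Big].$$
The second is the restriction of $\mu$ to $\{f=0\}$, with $W=(Y,Y)$. The $Y$-marginal of the sum is $\mu$, and $\mathbb E[f(Y)|W]=0$.

Given $W$, the vector $Y$ lies in a set of at most two points on which $u$ is an isometry. Hence
$$\mathsf{mmse}(Y|W)=\mathsf{mmse}(u(Y)|W)\le\mathsf S_1.$$
Let $K$ be the kernel that draws $W$ and then resamples $Y$ from its posterior. Then $K=A^*A$ for the contraction $Ag=\mathbb E[g(Y)|W]$. So $K$ is admissible, $Kf=0$, and $e(K)=\mathsf{mmse}(Y|W)$. ∎

**Lemma 3.** *Let $K_1,\dots,K_t$ be admissible, and obtain $Z$ by passing $Y$ through them in this order. Then $Z\sim\mu$, $\mathbb E[g(Y)|Z]=(K_t\cdots K_1g)(Z)$ for $g\in L^2(\mu)$, and*
$$\mathbb E|Y-Z|^2\le4\sum_je(K_j).$$

*Proof.* The first two assertions follow from invariance and self-adjointness. Put $\psi_0=\iota$, $\psi_j=K_j\psi_{j-1}$, and $\Delta=\langle\iota,\iota-\psi_t\rangle$. Then $\mathbb E|Y-Z|^2=2\Delta$. Since $I-K_j\preceq I-K_j^2$,
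$$\sum_j\langle\psi_{j-1},(I-K_j)\psi_{j-1}\rangle\le\|\iota\|^2-\|\psi_t\|^2=2\Delta-\|\iota-\psi_t\|^2\le2\Delta.$$
Cauchy–Schwarz for the positive forms $I-K_j$ now gives
$$\Delta=\sum_j\langle\iota,(I-K_j)\psi_{j-1}\rangle\le\Big(\sum_je(K_j)\Big)^{1/2}(2\Delta)^{1/2}.$$
Thus $\Delta\le2\sum_je(K_j)$. ∎

*Proof of parts 1 and 2.* If $Z$ hides a 1-Lipschitz map $u:\mathbb R^n\to\mathbb R^k$, then
$$\mathsf{var}(u(Y))=\mathsf{mmse}(u(Y)|Z)\le\mathbb E|u(Y)-u(\mathbb E[Y|Z])|^2\le\mathsf{mmse}(Y|Z).\tag{3}$$
Lemma 1 gives $\mathsf D_k\ge\mathsf S_k$, and Lemma 2 gives $\mathsf D_1\le\mathsf S_1$.

Let $f_1,\dots,f_k\in L^2(\mu)$ be centered. Use Lemma 2 successively to choose $K_j$ that annihilates the centered function $K_{j-1}\cdots K_1f_j$. Then $K_k\cdots K_1f_j=0$ for every $j$. By Lemma 3, the output $Z$ hides all the $f_j$, has law $\mu$, and satisfies $\mathbb E|Y-Z|^2\le4k\mathsf S_1$. ∎

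For part 3, Lemma 1 allows us to assume that $\mu$ has finite support $\mathcal Y$. We need two more lemmas.

**Lemma 4.** *For every centered $\phi:\mathcal Y\to\mathbb R^k$, there is an admissible $K$ with $\|K\phi\|\le\frac12\|\phi\|$ and $e(K)\le\mathsf S_k$.*

*Proof.* Assume $\phi\ne0$. Orient each pair $p=(y,y')$ of distinct points once, and write $|p|=|y-y'|$ and $\nabla_pg=g(y)-g(y')$. Let $\Phi$ be the maximum of $\langle\phi,u\rangle$ over 1-Lipschitz $u:\mathcal Y\to\mathbb R^k$. Such maps extend to $\mathbb R^n$ by Kirszbraun's theorem, so $\Phi^2\le\|\phi\|^2\mathsf S_k$.

By the Hahn–Banach theorem, there are vectors $J_p\in\mathbb R^k$ with
$$\langle\phi,g\rangle=\sum_pJ_p\cdot\nabla_pg\quad\text{for all }g:\mathcal Y\to\mathbb R^k,\qquad\sum_p|J_p||p|=\Phi.$$
This is the finite form of the vector Kantorovich–Rubinstein duality in [10]. Define a Dirichlet form and its Laplacian $L$ by
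$$\mathcal E(g)=\langle g,Lg\rangle=\frac{\Phi}{\|\phi\|^2}\sum_p\frac{|J_p|}{|p|}\,|\nabla_pg|^2.$$
Then $\mathcal E(\iota)=\Phi^2/\|\phi\|^2\le\mathsf S_k$. Cauchy–Schwarz gives $\langle\phi,g\rangle\le\|\phi\|\,\mathcal E(g)^{1/2}$.

The resolvent $K=(I+L)^{-1}=\int_0^\infty e^{-s}e^{-sL}ds$ is an admissible kernel. Since $I-K\preceq L$, its cost is at most $\mathsf S_k$. For $g=K\phi$,
$$\|g\|^2+\mathcal E(g)=\langle\phi,g\rangle\le\tfrac14\|\phi\|^2+\mathcal E(g).\qquad∎$$

Given a cost $d(y,z)\ge0$ and a map $\xi:\mathcal Y\to\mathbb R^k$, let $\mathcal W$ be the convex hull of $\xi(\mathcal Y)$. For $w\in\mathcal W$, define
$$\gamma(y,w)=\min\Big\{\sum_zq(z)d(y,z):\ q\text{ a pmf on }\mathcal Y,\ \sum_zq(z)\xi(z)=w\Big\},\qquad\bar\gamma(w)=\mathbb E\gamma(Y,w).$$
As the value of a linear program, $\gamma(y,\cdot)$ is convex and continuous on $\mathcal W$.

**Lemma 5.** *Suppose that $\min_w\bar\gamma(w)\le D$ for every $\xi$. Then every $f:\mathcal Y\to\mathbb R^k$ is hidden by some $Z\in\mathcal Y$ with $\mathbb E\,d(Y,Z)\le D$.*

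*Proof.* Center $f$. Minimizing $\mathbb E\,d(Y,Z)$ subject to $\mathbb E[f(Y)1_{\{Z=z\}}]=0$ for all $z$ is a feasible linear program. By duality, there is a $\xi$ for which its value equals
$$\min_{P_{Z|Y}}\mathbb E[d(Y,Z)+\xi(Z)\cdot f(Y)].$$
Fix $w$, and let $P_{Z|Y=y}$ attain $\gamma(y,w)$. The second term then has mean $w\cdot\mathbb Ef(Y)=0$, so the value is at most $\bar\gamma(w)$. ∎

*Proof of part 3.* Take $d(y,z)=|y-z|^2$ and fix $\xi$. By Lemma 5, it suffices to find $w^*$ with $\bar\gamma(w^*)\le C\mathsf S_k\log(k+1)$.

We use two facts about a set $A$ of measure $\alpha>0$. First, the spreads of $\mu_A$ are at most $1/\alpha$ times those of $\mu$. Second,
$$\bar\gamma(w)^{1/2}\le\mathbb E[\gamma(Y,w)|A]^{1/2}+(\mathsf S_1/\alpha)^{1/2}.\tag{4}$$
To see (4), note that $g=\gamma(\cdot,w)^{1/2}$ is 1-Lipschitz by Minkowski's inequality. With $a=\mathbb E[g|A]$, Cauchy–Schwarz gives $(\mathbb Eg-a)^2\le\mathsf S_1(1-\alpha)/\alpha$. Hence $\|g-a\|^2\le\mathsf S_1/\alpha$, which implies (4).

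*Step 1: conditional means are inexpensive.* Let $w_A=\mathbb E[\xi(Y)|A]$. Apply the construction of part 2 to $\mu_A$ and the coordinates of $\xi-w_A$. It gives $Y',Y''\sim\mu_A$ with
$$\mathbb E[\xi(Y')|Y'']=w_A,\qquad\mathbb E|Y'-Y''|^2\le4k\mathsf S_1/\alpha.$$
The law of $Y'$ given $Y''=y$ is feasible for $\gamma(y,w_A)$. By (4),
$$\bar\gamma(w_A)\le9k\mathsf S_1/\alpha.\tag{5}$$

*Step 2: coordinates in which $\xi$ is mostly bounded.* Let $R=36k(k+1)\mathsf S_1$ and $\mathcal B=\{w\in\mathcal W:\bar\gamma(w)\le R\}$. This set is compact and convex, and it is nonempty by (5). Moreover, every convex set $H$ disjoint from $\mathcal B$ satisfies
$$\Pr(\xi(Y)\in H)<\frac1{4(k+1)}.\tag{6}$$
Otherwise, (5) with $A=\xi^{-1}(H)$ would give $w_A\in H\cap\mathcal B$.

Let $m=\dim\mathcal B$, and let $w_0,\dots,w_m\in\mathcal B$ span a simplex of maximal volume. Let $b_0,\dots,b_m$ be its barycentric coordinates, extended to affine functions on $\mathbb R^k$. Replacing $w_i$ by $w\in\mathcal B$ multiplies the volume by $|b_i(w)|$, so $|b_i|\le1$ on $\mathcal B$. The affine hull of $\mathcal B$ is cut out by $k-m$ affine equations $\ell_j=0$.

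Apply (6) to the $2(k+1)$ sets $\{\pm b_i>1\}$ and $\{\pm\ell_j>0\}$. We find that
$$G=\{y:\ \xi(y)\in\operatorname{aff}\mathcal B,\ |b_i(\xi(y))|\le1\text{ for all }i\}$$
has measure at least $1/2$.

*Step 3: approximate hiding.* On $G$, put $b(y)=(b_i(\xi(y)))_{i=0}^m$, $\bar b=\mathbb E[b(Y)|G]$ and $\phi=b-\bar b$. The map $\phi$ takes values in the $m$-dimensional space of vectors whose entries sum to zero. Under $\mu_G$ it satisfies $\|\phi\|^2\le k+1$.

Apply Lemma 4 to $\mu_G$ successively $t=\lceil1+\frac72\log_2(k+1)\rceil$ times, and then apply Lemma 3. We obtain $Y',Y''\sim\mu_G$ such that $\eta(y)=\mathbb E[\phi(Y')|Y''=y]$ satisfies
$$\|\eta\|\le\tfrac12(k+1)^{-3},\qquad\mathbb E|Y'-Y''|^2\le8t\,\mathsf S_k.$$
By Chebyshev's inequality, $G'=\{y\in G:|\eta(y)|\le(k+1)^{-3}\}$ has $\mu_G(G')\ge3/4$. Hence $\mu(G')\ge3/8$.

*Step 4: exact cancellation.* Let $\delta=(k+1)^{-2}$. For $y\in G'$, the numbers
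$$p_i(y)=\frac1{m+1}-\frac{1-\delta}{\delta}\,\eta_i(y),\qquad 0\le i\le m,$$
sum to one and lie in $[0,2/(m+1)]$. The point
$$w^*=(1-\delta)\,\mathbb E[\xi(Y')|Y''=y]+\delta\sum_ip_i(y)w_i$$
belongs to $\mathcal W\cap\operatorname{aff}\mathcal B$. Its barycentric coordinates are $(1-\delta)\bar b_i+\delta/(m+1)$, so it does not depend on $y$. By convexity,
$$\gamma(y,w^*)\le\mathbb E\big[|Y'-y|^2\,\big|\,Y''=y\big]+\frac{2\delta}{m+1}\sum_i\gamma(y,w_i).$$
Average over $G'$, using $\bar\gamma(w_i)\le R$ and $\delta R\le36\mathsf S_1$. This gives
$$\mathbb E[\gamma(Y,w^*)|G']\le\tfrac43\cdot8t\,\mathsf S_k+\tfrac83\cdot2\delta R\le11t\,\mathsf S_k+192\,\mathsf S_1.$$
Finally, (4) yields $\bar\gamma(w^*)\le22t\,\mathsf S_k+390\,\mathsf S_1\le C\mathsf S_k\log(k+1)$. ∎

## Appendix B: Proof of Theorem 2

For large even $k$, take a 3-regular expander on $\{1,\dots,k\}$ with graph distance $d_\Gamma$ [23]. Let $V,V'$ be independent uniform vertices. The spectral gap and the bounded degree give, for any vectors $a_v$,
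$$\mathsf{var}(a_V)\le C\max_{v\sim v'}|a_v-a_{v'}|^2,\qquad\mathbb E\,d_\Gamma(V,V')\ge c\log k.$$

Let $e_1,\dots,e_k$ be the standard basis of $\mathbb R^k$. Let $\Omega$ consist of the points $(1-s)e_v+se_{v'}$ with $v\sim v'$ and $s\in\{0,1/k,\dots,1\}$. Put $\omega=|\Omega|+1$ and
$$\mu_v=\frac1\omega\Big(\delta_{e_v}+\sum_{a\in\Omega}\delta_a\Big).$$
Given $V=v$, let $Y$ consist of $N$ independent samples from $\mu_v$.

*The spread is small.* If $v\sim v'$, shifting the atoms along their edge by one step couples $\mu_v$ and $\mu_{v'}$ with mean squared distance $2/(k\omega)$. For a 1-Lipschitz map $u$ into $\mathbb R^k$, it follows that
$$\mathsf{var}(\mathbb E[u(Y)|V])\le CN/(k\omega).$$

Now condition on $V$. Let $\theta$ be a median of a coordinate $u_j(Y)$, and let $A=\{y\in\Omega^N:u_j(y)\le\theta\}$. Since $\Omega$ has squared diameter at most 2, we have $(u_j(y)-\theta)_+^2\le2d_H(y,A)$, where $d_H$ is Hamming distance. The variable $d_H(Y,A)$ has median zero, and its variance is at most $N/4$ by bounded differences. So its mean is at most $\sqrt N/2$. Treating the other tail in the same way gives $\mathsf{var}(u(Y)|V)\le2k\sqrt N$. Therefore $\mathsf S_k(Y)\le CN/(k\omega)$ when $N$ is large.

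*The price is large.* For $a\in\Omega$, let $g_j(a)=\sum_vd_\Gamma(j,v)a_v$. We claim that
$$|g_j(a)-g_j(b)|\le k|a-b|^2\qquad(a,b\in\Omega).$$
If the supports of $a$ and $b$ are disjoint, then $|a-b|^2\ge1$, while $0\le g_j\le k$. Otherwise, both supports lie within distance one of a common vertex, so $|g_j(a)-g_j(b)|\le\sum_v|a_v-b_v|$. This sum is at most $k|a-b|^2$, because all entries are multiples of $1/k$.

Let $f_j(y)=\sum_{i=1}^Ng_j(y_i)$, and suppose that $Z$ hides $(f_1,\dots,f_k)$. Draw $Y'$ from $P_{Y|Z}$, conditionally independently of $(V,Y)$ given $Z$. Then $\mathbb E[f_j(Y')|V]=\mathbb Ef_j(Y)$. Also, $\mathbb E[f_j(Y)|V=v]$ equals $Nd_\Gamma(j,v)/\omega$ plus a term that does not depend on $v$. Hence
$$2k\,\mathsf{mmse}(Y|Z)=k\,\mathbb E|Y-Y'|^2\ge\mathbb E[f_V(Y')-f_V(Y)]=\frac N\omega\,\mathbb E\,d_\Gamma(V,V').$$
By Lemma 1, $\mathsf D_k(Y)\ge cN\log k/(k\omega)$. ∎

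## Appendix C: Proof of Corollary 1

The sequence $\mathsf D_k(Y^N)$ is nondecreasing, since a secret may ignore the last sample. The Poincaré inequality tensorizes by the Efron–Stein inequality. Truncating and mollifying Lipschitz functions then gives $\mathsf S_1(Y^N)\le C_P(Y)$. Using disjoint blocks gives $\mathsf S_k(Y^N)\ge k\mathsf S_1(Y^{\lfloor N/k\rfloor})$. By Theorem 1, it remains to show that $\liminf_N\mathsf S_1(Y^N)\ge C_P(Y)$.

Take a centered $g$ as in the definition of $C_P$, with Hessian norm at most $B$. Put $F(y^N)=N^{-1/2}\sum_ig(y_i)$, and fix $\delta,T>0$. By the law of large numbers, the set $A_N=\{|\nabla F|\le1+\delta\}$ has probability tending to one.

Let $F_T$ be $F$ truncated to $[-T,T]$. For two points of $A_N$ at distance $r$, Taylor's theorem bounds the increment of $F_T$ by
$$\min\Big\{2T,\ (1+\delta)r+\frac{Br^2}{2\sqrt N}\Big\}\le\Big(1+\delta+\frac{BT}{\sqrt N}\Big)r.$$
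So for large $N$, the restriction of $F_T$ to $A_N$ has a $(1+2\delta)$-Lipschitz extension with values in $[-T,T]$. By the central limit theorem, the variance of this extension converges to that of a truncated $\mathcal N(0,\mathsf{var}(g(Y)))$ variable. Let $T\to\infty$ and $\delta\to0$, and take the supremum over $g$. ∎

## Appendix D: Proofs of Theorem 3 and Corollary 2

Projection onto the first $k$ principal components gives $\mathsf D_k\ge\mathsf S_k\ge\Lambda_k$. For the upper bounds, we may assume that the covariance $\Sigma$ is nonsingular and that $k<n$.

*Proof of Theorem 3.* Let $f:\mathbb R^n\to\mathbb R^k$ be bounded and centered. Starting from $\mathbb R^n$, we repeatedly split convex cells $A$ that satisfy $\mathbb E[f(Y)|A]=0$.

Let $m_A$ and $\Sigma_A$ be the mean and covariance of $\mu_A$. Consider the unit sphere in the span of the top $k+1$ eigenvectors of $\Sigma_A$. On this sphere, the map
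$$\theta\mapsto\mathbb E\big[f(Y)\operatorname{sgn}(\theta\cdot(Y-m_A))\,\big|\,A\big]\in\mathbb R^k$$
is continuous and odd. By the Borsuk–Ulam theorem, it has a zero $\theta$. Split $A$ by the hyperplane through $m_A$ orthogonal to $\theta$. Then $f$ has mean zero on both parts.

Under $\mu_A$, the variable $\zeta=\theta\cdot(Y-m_A)$ is centered and log-concave, so $(\mathbb E|\zeta|)^2\ge c\,\mathbb E\zeta^2$ by the standard comparison of log-concave moments. Revealing the part that contains $Y$ therefore reduces the error on $A$ by at least
$$\mathsf{var}(\mathbb E[\zeta|\operatorname{sgn}\zeta])\ge(\mathbb E|\zeta|)^2\ge c\,\lambda_{k+1}(\Sigma_A).$$

The Brascamp–Lieb inequality [24] gives $\Sigma_A\preceq\Sigma$ for a Gaussian conditioned on a convex set. Hence $\operatorname{tr}\Sigma_A\le\Lambda_k+n\lambda_{k+1}(\Sigma_A)$. If $E_t$ is the mmse after $t$ rounds of splitting all cells, we obtain
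$$E_t\le\Lambda_k+\frac nc(E_t-E_{t+1}).$$
The sequence $E_t$ is nonincreasing and nonnegative, so its limit is at most $\Lambda_k$. At every round, the index of the cell hides $f$. ∎

*Proof of Corollary 2.* Let $U$ be the projection of $Y$ onto the last $n-k$ principal components. It is log-concave, so $\mathsf S_1(U)\le C_P(U)\le C_{\rm KLS}\lambda_{k+1}$. Apply part 2 of Theorem 1 to the pair $(X,U)$. The output $Z$ is independent of $X$, and
$$\mathsf{mmse}(Y|Z)\le\Lambda_k+4kC_{\rm KLS}\lambda_{k+1}\le(1+4C_{\rm KLS})\Lambda_k.\qquad∎$$

## Appendix E: Proof of Theorem 4

Write the singular value decomposition as $\mathbb E[\phi(X)|Y]=\sum_j\rho_j\langle\phi,\phi_j\rangle f_j(Y)$, with $(\phi_j)$ and $(f_j)$ centered and orthonormal. Let $J\ge0$ be an integer random variable, independent of $(X,Y)$, with
$$\Pr(J\ge j)=(1-\varepsilon/\rho_j^2)_+.$$
It is bounded by compactness. For $\delta>0$, Lemma 1 provides $Z_j$ that hides $f_1,\dots,f_j$ with error at most $\mathsf D_j+\delta$. Take $Z_0=Y$, and release $Z=(J,Z_J)$. For centered $\phi$,
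$$\mathbb E\big(\mathbb E[\phi(X)|Z]\big)^2\le\sum_j\rho_j^2\langle\phi,\phi_j\rangle^2\Pr(J<j)\le\varepsilon\|\phi\|^2.$$
Thus $\rho_m^2(X,Z)\le\varepsilon$, and the error is at most $\mathbb E\mathsf D_J+\delta$. The three upper bounds follow from summation by parts, from $\mathbb E\mathsf D_J\le4\mathsf S_1\mathbb EJ$, and from $1-1/x\le x/4$ for $x>0$.

For the converse, center $u$ and use (2) with $f_j=u_j/\sqrt{s_j}$ and $t_j=\rho_j$. Then $\mathbb E[\phi_j(X)|Y]=\rho_jf_j(Y)$, so the singular values are as stated. If $\rho_m^2(X,Z)\le\varepsilon$, then $\mathsf{var}(\mathbb E[u_j(Y)|Z])\le s_j\varepsilon/\rho_j^2$. As in (3),
$$\mathsf{mmse}(Y|Z)\ge\mathsf{mmse}(u(Y)|Z)\ge\sum_js_j(1-\varepsilon/\rho_j^2)_+.\qquad∎$$

## Appendix F: Proofs of Theorem 5 and Corollary 3

*Proof of Theorem 5.* We apply Lemma 5 with the metric $d$ as the cost. Fix $\xi$, and put $\gamma^*=\min_w\bar\gamma(w)$. The function $\gamma(\cdot,w)$ is 1-Lipschitz, and $\gamma(y,\xi(y))=0$. We may assume that $\sigma>0$ and that $\mathcal W$ is not a single point. For $\beta>0$, define
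$$\Xi(\beta,y)=\int_{\mathcal W}e^{-\beta\gamma(y,w)}dw,\qquad\bar\Xi(\beta)=\int_{\mathcal W}e^{-\beta\bar\gamma(w)}dw,$$
using Lebesgue measure on the affine hull of $\mathcal W$.

Fix $\theta\in(0,1)$. The map $w\mapsto(1-\theta)\xi(y)+\theta w$ sends $\mathcal W$ into itself and has Jacobian at least $\theta^k$. By convexity, $\gamma(y,\cdot)$ is at most $\theta\gamma(y,w)$ at the image of $w$. Therefore $\Xi(\beta,y)\ge\theta^k\,\Xi(\theta\beta,y)$. Hölder's inequality now gives
$$\mathbb E\ln\Xi(\beta,Y)\ge k\ln\theta+\ln\bar\Xi(\theta\beta).$$
On the other hand, Jensen's inequality and the subgaussian assumption give
$$\mathbb E\ln\Xi(\beta,Y)\le\frac{\beta^2\sigma^2}2+\ln\bar\Xi(\beta)\le\frac{\beta^2\sigma^2}2-(1-\theta)\beta\gamma^*+\ln\bar\Xi(\theta\beta).$$
Combining the two bounds,
$$(1-\theta)\beta\gamma^*\le k\ln(1/\theta)+\beta^2\sigma^2/2.$$
With $\theta=1/e$ and $\beta=\sqrt{2k}/\sigma$, this yields $\gamma^*\le\frac{e}{e-1}\sigma\sqrt{2k}\le\frac94\sigma\sqrt k$. Apply Lemma 5 to $f=(P_{X|Y}(j|\cdot))_{j=1}^k$. ∎

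*Proof of Corollary 3.* For independent bits, McDiarmid's inequality gives $\sigma=\sqrt n/2$.

In the Markov case, reveal the hidden bit and the channel noise one time step at a time. Two possible outcomes at time $i$ have continuations that can be coupled, using the same future channel noise, so that the outputs at time $i+j$ differ with probability at most $(1-2r)^j$. Each increment of the Doob martingale of a 1-Lipschitz function therefore has conditional range at most $\sum_{j\ge0}(1-2r)^j=1/(2r)$. Hoeffding's lemma gives $\sigma=\sqrt n/(4r)$. Both upper bounds now follow from Theorem 5.

For the lower bound, take $k$ disjoint blocks of size $m=\lfloor n/k\rfloor\ge n/(2k)$. Let $f_j(y)$ be the sum of $y_i-\frac12$ over block $j$, and define the secret by (2). If $Z$ is independent of this secret, Jensen's inequality gives $\mathbb E|f_j(Z)|\le\mathbb E|f_j(Y)-f_j(Z)|$. By the triangle inequality and Khintchine's inequality with its sharp constant $1/\sqrt2$,
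$$\mathbb E|f_j(Y)-f_j(Z)|\ge\tfrac12\,\mathbb E|f_j(Y)|\ge\tfrac14\sqrt{m/2}.$$
Since $d(Y,Z)\ge\sum_j|f_j(Y)-f_j(Z)|$, summing over the blocks gives $\mathbb E\,d(Y,Z)\ge\frac18\sqrt{nk}$. ∎
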